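\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}^+_{f,\chi}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{down}}

\begin{document}

\title{Directed Isoperimetry for All Log-Submodular Measures, a Weighted Lehman-Ron Theorem, and Monotonicity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakrabarty and Seshadhri asked for a routing theorem that explains the robust directed Talagrand inequality of Khot, Minzer, and Safra (SIAM J. on Comp, 2018). We prove such a theorem, and it needs neither a product structure nor any undirected expansion. The inequality holds, with one universal constant, for \emph{every} log-submodular measure on \emph{every} finite graded relatively complemented lattice. On the hypercube this covers hard-core, antiferromagnetic and determinantal measures, with interactions of any order and strength. Beyond the hypercube it covers all geometric lattices and all face lattices of polytopes. We also extend the Lehman-Ron theorem (JCTA, 2001), and its strengthening by Chakrabarty and Seshadhri, to this setting with no loss in the capacities.

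As a consequence, monotonicity of Boolean functions on $\{0,1\}^d$ is testable with $O(d/\eps)$ queries under an unknown log-submodular distribution. Under the hard-core model, on any graph and at any fugacity, $\widetilde O(\sqrt d/\eps^2)$ queries suffice.
\end{abstract}

\section{Introduction}

Let $L$ be a finite graded lattice with order $\preceq$ and layers $L_0,L_1,\ldots$. We view $L$ as a directed graph, with an edge $(x,y)$ whenever $y$ covers $x$. We assume throughout that $L$ is \emph{relatively complemented}: for all $x\preceq z\preceq y$ there is a $z'$ with $z\wedge z'=x$ and $z\vee z'=y$. The main example is the directed hypercube $\{0,1\}^d$. Others are the lattices of subspaces, of set partitions, of flats of a matroid, and of faces of a polytope.

A probability measure $\mu$ on $L$ is \emph{log-submodular} if
\[
\mu(z\wedge z')\,\mu(z\vee z')\le\mu(z)\,\mu(z')\qquad\text{for all }z,z'\in L.
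\]
On the hypercube this says that the coordinates repel each other. It holds for product measures, hard-core models, antiferromagnetic Ising models with arbitrary fields, and determinantal measures. It is preserved by conditioning on any down-closed or up-closed family.

Let $\Omega$ be the support of $\mu$. Taking $z'$ to be a relative complement of $z$ shows that $\Omega$ is \emph{convex}: if $x\preceq z\preceq y$ and $x,y\in\Omega$, then $z\in\Omega$. Unless we say otherwise, vertices and edges are those inside $\Omega$. A \emph{flow} is a nonnegative combination of directed paths, and its \emph{value} is their total weight. We write $F_e$ for the weight of the paths using an edge $e$. The \emph{load} of a vertex is the weight of the paths containing it.

Our starting point is the following pair of results on the hypercube, which we state in flow form.

\begin{theorem}[Lehman-Ron \cite{LR01}, Chakrabarty-Seshadhri \cite{CS24}]\label{thm:lr}
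Let $L=\{0,1\}^d$, $S\subseteq L_i$ and $T\subseteq L_j$. Suppose a bijection $\phi:S\to T$ has $s\prec\phi(s)$ for all $s$. Then there is a flow of value $|S|$ from $S$ to $T$ with all loads at most $1$. If $j-i\ge2$, one can also require $F_e\le1/2$ for every edge.
\end{theorem}

Our first result is an exact weighted version.

\begin{theorem}[Weighted Lehman-Ron theorem]\label{thm:wlr}
Let $\mu$ be log-submodular and $i<j$. Put nonnegative weights on the pairs $s\prec t$ with $s\in L_i$ and $t\in L_j$, so that the total weight at each $z\in L_i\cup L_j$ is at most $\mu(z)$. Then there is a flow from $L_i$ to $L_j$ with these totals as its supplies and demands, in which every vertex $z$ has load at most $\mu(z)$. If $j-i\ge2$, one can also require $F_e\le\frac12\sqrt{\mu(x)\mu(y)}$ for every edge $e=(x,y)$.
\end{theorem}

\noindent\emph{Remark. The hypothesis is the right one. Suppose $\mu$ has full support on the hypercube, and the conclusion holds for all its tilts $\mu(x)\prod_k\lambda_k^{x_k}$ (normalized). Tilt a two-dimensional face so that its bottom and top have equal mass $a$ and its middle vertices have equal mass $b$. Routing $a$ units across it forces $a\le\sqrt{ab}$. This is the log-submodular inequality on that face, and these local inequalities imply all the others.}\medskip

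Chakrabarty and Seshadhri were after more than routing between two layers. They wanted a flow from an arbitrary set to its complement that would certify the \emph{robust directed Talagrand inequality} \cite{KMS18,PRW22}, the tool behind the nearly optimal monotonicity tester. Our main theorem supplies such a flow. Give each edge $e=(x,y)$ the weight
\[
w_e=\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)}.
\]
On the hypercube, $w_e/\mu(x)$ is the probability of moving from $x$ to $y$ when the coordinate of $e$ is resampled. For $f:L\to\{0,1\}$, let $\eps_f$ be the minimum of $\mu\{x:f(x)\ne h(x)\}$ over monotone $h:L\to\{0,1\}$.

\begin{theorem}[Main routing theorem]\label{thm:main}
Let $\mu$ be log-submodular and $f:L\to\{0,1\}$. There is a flow from $f^{-1}(1)$ to $f^{-1}(0)$ of value at least $\eps_f/16$ such that $F_e\le w_e$ for every edge $e$, the paths starting or ending at a vertex $z$ have total weight at most $\mu(z)$, and
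\[
\sum_{e\ni z}\frac{F_e^2}{w_e}\le144\,\mu(z)\qquad\text{for every vertex }z.
\]
\end{theorem}

An edge $(x,y)$ is \emph{violated} if $f(x)=1$ and $f(y)=0$. One application of Cauchy-Schwarz turns the flow into the following inequality.

\begin{theorem}[Robust directed Talagrand inequality]\label{thm:tal}
Let $\mu$ be log-submodular and $f:L\to\{0,1\}$. Let $\chi$ assign each violated edge to one of its endpoints, and put $\Inf(z)=\sum_{e:\chi(e)=z}w_e/\mu(z)$. Then
\[
\E_{z\sim\mu}\sqrt{\Inf(z)}\ \ge\ \eps_f/192 .
\]
\end{theorem}

For the uniform measure on the hypercube this is the theorem of \cite{KMS18}, with the logarithmic loss removed as in \cite{PRW22}. That proof reduces to Talagrand's undirected inequality. No such reduction is available here, since the undirected inequality is false. For instance, take a uniform independent set in the complete bipartite graph $K_{m,m}$. The event that it meets the left side has probability about $1/2$, yet its edge boundary has weight $O(m2^{-m})$. So directed isoperimetry does not depend on expansion. It follows from a condition on intervals of length two.

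To prove Theorem~\ref{thm:main}, we take the electrical flow in a network whose edges conduct only upwards. This flow satisfies the quadratic constraint on average over the vertices. The main step is to show that the quantity being constrained changes slowly \emph{along the flow}. Then half of the flow never meets an overloaded vertex, and we discard the rest.

We prove Theorem~\ref{thm:wlr} in Section~\ref{sec:lr} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:mono} derives Theorem~\ref{thm:tal} and the testers. We do not settle the two routing conjectures of \cite{CS24}; Section~\ref{sec:conj} explains how they relate to our results. We also leave open the following.

\begin{question}
Our $\widetilde O(\sqrt d/\eps^2)$-query tester for the hard-core model uses the graph and the fugacity. Is the same bound achievable from samples alone?
\end{question}

\noindent\textbf{Other related work.}
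Logan and Shahriari \cite{LS04} extended the unweighted Lehman-Ron theorem to geometric lattices, face lattices and other posets. The exchange of middle vertices that we use is also the defining feature of Pl\"unnecke's commutative graphs, which have a disjoint paths theorem of their own \cite{Plu70,Ruz89}.

Directed heat flow was brought to monotonicity testing by Ferreira Pinto \cite{Fer24}. Fei and Ferreira Pinto \cite{FF25} developed it on weighted graphs. They showed that a ``dynamical spectral gap'' implies a directed $L^2$ Poincar\'e inequality, and proved that inequality for the uniform hypercube. Lemma~\ref{lem:l2} follows their plan. Identity \eqref{eq:bochner} is a directed relative of the Bochner-type identities for particle systems \cite{BCDP06}, and Lemma~\ref{lem:climb} is modeled on the integration by parts behind the Gagliardo-Nirenberg inequality. Undirected Talagrand inequalities for dependent coordinates were recently proved under weak dependence assumptions \cite{CCZ26}.

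\section{Proof of the weighted Lehman-Ron theorem}\label{sec:lr}

We begin with the simpler theorem, which shows how the two hypotheses are used.

\begin{definition}
A \emph{square} is a pair of paths $x\to z\to y$ and $x\to z'\to y$ with $z\ne z'$.
\end{definition}

In a square, $x=z\wedge z'$ and $y=z\vee z'$, so
\begin{equation}\label{eq:nlc}
\mu(x)\mu(y)\le\mu(z)\mu(z').
\end{equation}
Every path $x\to z\to y$ in $\Omega$ lies in a square in $\Omega$: take $z'$ to be a relative complement of $z$.

Consider the edge vectors $(F_e)$ of all flows from $L_i$ to $L_j$ with the prescribed supplies and demands, ignoring capacities. They form a polytope, which is nonempty because $\Omega$ is convex. For $e=(x,y)$ put $\varphi_e=F_e/\sqrt{\mu(x)\mu(y)}$. Choose the flow that minimizes $\sum_eF_e\ln\varphi_e$, where $0\ln0=0$. Let $\rho(z)$ be the load of $z$.

\begin{lemma}\label{lem:exch}
In any square with $F_{xz},F_{zy}>0$, we have $\varphi_{xz'}\varphi_{z'y}\ge\varphi_{xz}\varphi_{zy}$.
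\end{lemma}

\begin{proof}
Move $\delta$ units from $x\to z\to y$ to $x\to z'\to y$. For small $\delta>0$, the derivative of the objective in $\delta$ is $\ln(\varphi_{xz'}\varphi_{z'y})-\ln(\varphi_{xz}\varphi_{zy})$, evaluated at the modified flow. If the lemma failed, this would be negative for all small $\delta>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:wlr}]
Let $z$ maximize $M=\rho(z)/\mu(z)$, and suppose $M>1$. Then $z$ lies strictly between the two layers. For each pair $x,y$ with $F_{xz},F_{zy}>0$, fix a vertex $z'=z'(x,y)$ completing a square. Lemma~\ref{lem:exch} and \eqref{eq:nlc} give
\[
F_{xz'}F_{z'y}\ge F_{xz}F_{zy}\,\frac{\mu(z')}{\mu(z)}\ge F_{xz}F_{zy}\,\frac{\mu(x)\mu(y)}{\mu(z)^2}.
\]
By the AM-GM inequality,
\begin{equation}\label{eq:amgm}
F_{xz}\frac{F_{xz'}}{\mu(x)}+F_{zy}\frac{F_{z'y}}{\mu(y)}\ge\frac{2F_{xz}F_{zy}}{\mu(z)}.
\end{equation}
For fixed $x$, the vertices $z'(x,y)$ differ from $z$ and from each other, since $y=z\vee z'$. Hence $\sum_yF_{xz'}\le\rho(x)-F_{xz}<M\mu(x)$. In the same way, $\sum_xF_{z'y}<M\mu(y)$ for fixed $y$. Summing \eqref{eq:amgm} over all pairs gives $2M\rho(z)>2\rho(z)^2/\mu(z)=2M\rho(z)$, a contradiction. So $\rho\le\mu$ everywhere.

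Now let $j-i\ge2$, and let $e=(x,z)$ maximize $\varphi_e$. We may assume $\varphi_e>0$. At least one endpoint of $e$ lies strictly between the layers. Reversing the order if necessary, assume that $z$ does. For each $y$ with $F_{zy}>0$, choose $z'$ as above. Lemma~\ref{lem:exch} and the maximality of $\varphi_e$ give $\varphi_{xz'}\ge\varphi_{zy}$. Thus
\[
F_{xz'}\ge F_{zy}\sqrt{\frac{\mu(x)\mu(z')}{\mu(z)\mu(y)}}\ge F_{zy}\frac{\mu(x)}{\mu(z)}.
\]
Summing over $y$ and using $\rho(z)\ge F_e$, we get $\mu(x)\ge\rho(x)\ge F_e(1+\mu(x)/\mu(z))$. So $F_e\le w_e\le\frac12\sqrt{\mu(x)\mu(z)}$, and the maximum of $\varphi$ is at most $1/2$.
\end{proof}

\section{Proof of the main routing theorem}\label{sec:main}

Norms and inner products are those of $L^2(\mu)$. We use flows that come from a potential.

\begin{definition}\label{def:pot}
Let $u:\Omega\to\mathbb R$. The \emph{drop} along $e=(x,y)$ is $g_e=\max(u(x)-u(y),0)$. Put
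\[
F_e=w_eg_e,\qquad \cE=\cE(u)=\sum_ew_eg_e^2,\qquad\Gamma(z)=\frac1{\mu(z)}\sum_{e\ni z}w_eg_e^2,
\]
\[
b(z)=\frac1{\mu(z)}\Big(\sum_{e\text{ leaving }z}F_e-\sum_{e\text{ entering }z}F_e\Big).
\]
\end{definition}

The function $\cE$ is convex and continuously differentiable, with gradient $2b$. Also
\begin{equation}\label{eq:basic}
\langle u,b\rangle=\cE\qquad\text{and}\qquad\E\,\Gamma=2\cE.
\end{equation}
The quadratic constraint in Theorem~\ref{thm:main} asks for $\Gamma\le144$. Everything will be controlled by $\|b\|^2$, which we now expand over pairs of adjacent edges.

\begin{definition}
A \emph{corner} is a pair $\{e,e'\}$ of distinct edges with a common endpoint $z$. It is \emph{straight} if one edge enters $z$ and the other leaves $z$, and \emph{bent} otherwise. Its \emph{coefficient} is $\kappa=w_ew_{e'}/\mu(z)$, and its \emph{mass} is $\kappa g_eg_{e'}$.

For each interval of length two contained in $\Omega$, the corners with both edges in that interval form a \emph{cell}. Every remaining corner is a cell by itself. For a cell $c$, let $B_c$ be the total mass of its bent corners minus the total mass of its straight corners.
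\end{definition}

The cells partition the corners. Indeed, a straight corner determines both ends of its interval. A bent corner in an interval gives one end and two middle vertices, whose join or meet is the other end. Every straight corner lies in an interval, so singleton cells are bent. Since $w_e^2(1/\mu(x)+1/\mu(y))=w_e$ for $e=(x,y)$, expanding $\sum_z\mu(z)b(z)^2$ gives
\begin{equation}\label{eq:bochner}
\|b\|^2=\cE+2\sum_cB_c.
\end{equation}

\begin{lemma}\label{lem:square}
Consider a square. Let $B$ be the mass of its two bent corners minus the mass of its two straight corners. There are $\lambda,\Pi\ge0$ such that
\begin{equation}\label{eq:square}
B=\lambda\Pi+\sum_{\text{corners }\{e,e'\}}|\kappa-\lambda|\,g_eg_{e'}.
\end{equation}
Moreover, let $g$ be the drop on any edge of the square, and let $h,h'$ be the drops on the two edges of the square adjacent to it. Then $\Pi\ge D\min(g,D)$, where $D=|h-h'|$.
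\end{lemma}

\begin{proof}
Index the four coefficients by their vertices. By \eqref{eq:nlc},
\[
\kappa_x=w_{xz}\frac{\mu(z')}{\mu(x)+\mu(z')}\ \ge\ w_{xz}\frac{\mu(y)}{\mu(z)+\mu(y)}=\kappa_z.
\]
Exchanging $z$ with $z'$, or $x$ with $y$, shows that $\min(\kappa_x,\kappa_y)\ge\max(\kappa_z,\kappa_{z'})$. Take any $\lambda$ between these two numbers. Then \eqref{eq:square} holds with
\[
\Pi=g_{xz}g_{xz'}+g_{zy}g_{z'y}-g_{xz}g_{zy}-g_{xz'}g_{z'y}=(g_{z'y}-g_{xz})(g_{zy}-g_{xz'}).
\]
If drops were not truncated at zero, both factors would equal $\theta=u(z)+u(z')-u(x)-u(y)$. Truncation is nondecreasing and $1$-Lipschitz, so each factor lies between $0$ and $\theta$. Hence $\Pi\ge0$ and $D\le|\theta|$.

Let $\bar g$ be the drop on the edge opposite to the chosen one, so that $\Pi=D|g-\bar g|$. If $g=0$, there is nothing to prove. If $\bar g=0$, then $\Pi=Dg$. If both are positive, then $|g-\bar g|=|\theta|\ge D$.
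\end{proof}

Call a cell a \emph{square cell} if it comes from an interval with exactly two middle vertices.

\begin{lemma}\label{lem:cell}
Every cell has $B_c\ge0$, and hence $\|b\|^2\ge\cE$. If $c$ is not a square cell, the total mass of its corners is at most $3B_c$.
\end{lemma}

\begin{proof}
Singleton cells are immediate, and Lemma~\ref{lem:square} handles square cells. Consider an interval with $m\ge3$ middle vertices. Let $P$ and $N$ be its bent and straight masses. Each bent corner lies in one of its $\binom m2$ squares, and each straight corner lies in $m-1$ of them. Summing $B\ge0$ over these squares gives $P\ge(m-1)N\ge2N$. Therefore $0\le P+N\le3(P-N)$.
\end{proof}

We draw two consequences. The first will bound the value of our flow from below.

\begin{lemma}\label{lem:l2}
For every $u$ there is a monotone $h:\Omega\to\mathbb R$ with $\|u-h\|\le\sqrt{\cE(u)}$.
\end{lemma}

\begin{proof}
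Fix $0<\theta<1$, and let $h$ minimize $\sqrt{\cE(h)}+\theta\|h-u\|$. Suppose $\cE(h)>0$. By Lemma~\ref{lem:cell}, the gradient of $\sqrt{\cE}$ at $h$ has norm at least $1$. The second term is $\theta$-Lipschitz, so a small step against this gradient lowers the objective. Hence $\cE(h)=0$, and comparing $h$ with $u$ gives $\theta\|h-u\|\le\sqrt{\cE(u)}$. Since $\Omega$ is convex, $\cE(h)=0$ means that $h$ is monotone. Let $\theta\to1$ and take a limit point.
\end{proof}

The second consequence is the main step. It says that $\Gamma$ increases slowly along the flow. Write $a^+=\max(a,0)$.

\begin{lemma}\label{lem:climb}
Suppose $0\le u\le1$. For every $Z\subseteq\Omega$ and $0<\eta\le1$,
\[
\sum_{e=(x,y):\,x\in Z}F_e\,\big(\Gamma(y)-\Gamma(x)\big)^+\ \le\ \eta\sum_{x\in Z}\mu(x)\Gamma(x)^2+\frac4\eta\|b\|^2.
\]
\end{lemma}

\begin{proof}
All drops are at most $1$, which we use throughout. For an edge $e=(x,y)$ and a cell $c$, put
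\[
T(e,c)=\sum_{\{e,e'\}\in c\text{ at }y}\kappa\,g_eg_{e'}^2\ -\sum_{\{e,e'\}\in c\text{ at }x}\kappa\,g_eg_{e'}^2 .
\]
The edge $e$ itself contributes $w_e^2g_e^3/\mu(y)\le w_eg_e^2$ to $F_e\Gamma(y)$. Therefore
\begin{equation}\label{eq:split}
F_e\big(\Gamma(y)-\Gamma(x)\big)^+\le w_eg_e^2+\sum_cT(e,c)^+.
\end{equation}

\emph{Case 1, $c$ is not a square cell.} Then $T(e,c)^+$ is at most the mass of the corners of $c$ containing $e$. Each corner has two edges, so Lemma~\ref{lem:cell} gives $\sum_eT(e,c)^+\le6B_c$.

\emph{Case 2, $c$ is a square cell.} Only the four edges of the square contribute. Let $e$ be one of them, with drop $g$. Its corner at $x$ has coefficient $\kappa$ and a second edge with drop $h$. Define $\kappa'$ and $h'$ likewise at $y$. With $\lambda$ and $\Pi$ from Lemma~\ref{lem:square},
\[
T(e,c)=g(\kappa'h'^2-\kappa h^2)\le|\kappa'-\lambda|\,gh'+|\kappa-\lambda|\,gh+\lambda\,g(h'^2-h^2).
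\]
We claim that
\[
g(h'^2-h^2)\le\eta\,g^2h^2+2\Pi/\eta.
\]
We may assume $D=h'-h>0$. If $g\le D$, the left side is at most $2gD\le2\Pi$. Otherwise $D^2\le\Pi$, and the left side is
\[
2ghD+gD^2\le\eta g^2h^2+D^2/\eta+D^2.
\]
This proves the claim. Next, $\lambda\eta g^2h^2\le\eta\kappa g^2h^2+|\kappa-\lambda|gh$. Comparing with \eqref{eq:square}, we obtain
\[
T(e,c)^+\le\eta\,\kappa g^2h^2+\frac2\eta B_c .
\]

Now sum \eqref{eq:split} over the edges with tail in $Z$. The first terms add up to at most $\cE$. The terms $\kappa g^2h^2$ arising at a fixed tail $x$ come from distinct ordered pairs of edges at $x$. So they add up to at most
\[
\sum_{e,e'\ni x}\frac{w_eg_e^2\,w_{e'}g_{e'}^2}{\mu(x)}=\mu(x)\Gamma(x)^2.
\]
Apart from these, every cell contributes at most $8B_c/\eta$. Finally, \eqref{eq:bochner} gives
\[
\cE+\frac8\eta\sum_cB_c=\cE+\frac4\eta\big(\|b\|^2-\cE\big)\le\frac4\eta\|b\|^2.\qedhere
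\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $u$ be the unique minimizer of $\|u-f\|^2+\cE(u)$. Truncating $u$ to $[0,1]$ increases neither term, so $0\le u\le1$. Setting the gradient to zero gives
\[
b=f-u.
\]
Thus $0\le b\le1$ on $f^{-1}(1)$ and $-1\le b\le0$ on $f^{-1}(0)$. The graph is acyclic, so $(F_e)$ decomposes into paths from $f^{-1}(1)$ to $f^{-1}(0)$, with total weight $\mu(z)|b(z)|\le\mu(z)$ starting or ending at each $z$. Also $F_e\le w_e$. By \eqref{eq:basic}, the value of this flow is
\begin{equation}\label{eq:value}
v=\langle f,b\rangle=\|b\|^2+\langle u,b\rangle=\|b\|^2+\cE.
\end{equation}

\emph{The value is large.} Take $h$ from Lemma~\ref{lem:l2}. Then $\|f-h\|\le\|b\|+\sqrt\cE\le\sqrt{2v}$. The indicator of $\{h\ge1/2\}$ is monotone on $\Omega$, and extends to a monotone function on $L$ by taking the up-closure. It differs from $f$ on $\Omega$ only where $|f-h|\ge1/2$. Hence $\eps_f\le4\|f-h\|^2\le8v$.

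\emph{Few paths are overloaded.} Put $K=72$ and $Z=\{z:\Gamma(z)\le2K\}$. Call a path \emph{bad} if it contains a vertex outside $Z$. The paths whose first vertex has $\Gamma>K$ have total weight at most
\[
\mu\{\Gamma>K\}\le2\cE/K\le v/K,
\]
by \eqref{eq:basic}, \eqref{eq:value} and Lemma~\ref{lem:cell}. Let $W$ be the weight of the other bad paths. Along each of them, $\Gamma$ increases by more than $K$ over an initial sequence of edges with tails in $Z$. Lemma~\ref{lem:climb} with $\eta=K^{-1/2}$ gives
\[
KW\le\eta\cdot2K\cdot2\cE+\frac4\eta\|b\|^2=4\sqrt K\,v.
\]
So the bad paths have weight at most $(1/K+4/\sqrt K)v\le v/2$.

Delete the bad paths. The remaining flow $F'$ has value at least $v/2\ge\eps_f/16$, and it avoids all vertices outside $Z$. For $z\in Z$ we have $\sum_{e\ni z}(F'_e)^2/w_e\le\mu(z)\Gamma(z)\le144\mu(z)$.
\end{proof}

\section{Consequences for monotonicity testing}\label{sec:mono}

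A monotonicity tester under $\mu$ receives independent samples from $\mu$ and query access to $f:L\to\{0,1\}$. It is \emph{one-sided} if it accepts every monotone $f$ with probability $1$. It must reject with probability at least $2/3$ when $\eps_f\ge\eps$. It is \emph{non-adaptive} if its queries do not depend on the values of $f$. Every evaluation of $f$ counts as a query.

On the uniform hypercube, the directed Poincar\'e inequality gives $O(d/\eps)$ queries \cite{GGLRS00}. The directed Margulis inequality gave the first bound sublinear in $d$ \cite{CS14}, and the directed Talagrand inequality gives $\widetilde O(\sqrt d/\eps^2)$ \cite{KMS18}. Product distributions admit $d^{1/2+o(1)}$ queries for constant $\eps$ \cite{BCS23}, whereas arbitrary distributions require $2^{\Omega(d)}$ \cite{HK07}. See \cite{CFHS26} for a recent account of this gap. We show that all log-submodular distributions lie on the polynomial side of it.

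\subsection{From the flow to the isoperimetric inequalities}

\begin{proof}[\bf Proof of Theorem~\ref{thm:tal}]
Every path of the flow in Theorem~\ref{thm:main} contains a violated edge. Hence
\[
\frac{\eps_f}{16}\le\sum_z\sum_{e:\chi(e)=z}F_e\le\sum_z\Big(\sum_{e\ni z}\frac{F_e^2}{w_e}\Big)^{1/2}\Big(\sum_{e:\chi(e)=z}w_e\Big)^{1/2}\le12\,\E\sqrt{\Inf}.\qedhere
\]
\end{proof}

Let $I^+_f$ be the total weight of the violated edges. Since $F_e\le w_e$, the same flow gives the directed Poincar\'e inequality
\begin{equation}\label{eq:poin}
I^+_f\ge\eps_f/16.
\end{equation}
If a set $C$ meets every violated edge, we can let $\chi$ take values in $C$. Cauchy-Schwarz then gives the directed Margulis inequality $I^+_f\cdot\mu(C)\ge(\eps_f/192)^2$.

\subsection{From isoperimetry to testers}

\begin{theorem}\label{thm:edge}
Suppose every element of $L$ has at most $d$ covers. There is a one-sided non-adaptive tester, using $O(d/\eps)$ samples and queries, that works under every log-submodular $\mu$ without knowing $\mu$.
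\end{theorem}

\begin{proof}
Draw $x\sim\mu$ and a uniform $k\in[d]$. If $x$ has a $k$th cover $y$ in $L$, reject when $f(x)>f(y)$. A violated edge $e=(x,y)$ is chosen with probability $\mu(x)/d\ge w_e/d$. By \eqref{eq:poin}, $O(d/\eps)$ repetitions suffice.
\end{proof}

Besides $\{0,1\}^d$, this applies to the flats of any matroid on $d$ elements and the faces of any polytope with $d$ vertices. To do better, we need one parameter of the measure.

\begin{definition}
Let $\up(z)$ and $\dn(z)$ be the sums of $w_e/\mu(z)$ over the edges leaving and entering $z$, respectively. Put $V=\up-\dn$. The \emph{imbalance} of $\mu$ is $\Phi=\E|V|$.
\end{definition}

For every function $h$,
\begin{equation}\label{eq:parts}
\E[hV]=\sum_{e=(x,y)}w_e\big(h(x)-h(y)\big).
\end{equation}
In particular $\E V=0$. Let $J_f$ be the total weight of the edges on which $f$ goes from $0$ to $1$. Taking $h=f$ gives
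\begin{equation}\label{eq:J}
J_f\le I^+_f+\Phi/2.
\end{equation}

\begin{theorem}\label{thm:path}
Let $\mu$ be log-submodular, and suppose all in-degrees and out-degrees are at most $d$, where $d\ge2$. Given an upper bound $\Phi$ on the imbalance and the ratios $\mu(y)/\mu(x)$ along edges, there is a one-sided non-adaptive tester using $O\big((\sqrt d+\Phi)\,\eps^{-2}\log^2d\big)$ samples and queries.
\end{theorem}

The \emph{up-walk} is the continuous-time chain that moves from $x$ along each edge $e=(x,y)$ at rate $w_e/\mu(x)$. Let $\ell=\lceil\log_2(2d)\rceil$. One trial of the tester draws $x\sim\mu$ and a uniform $t\in\{1,1/2,\ldots,2^{-\ell}\}$. It runs the up-walk from $x$ for time $t$ to reach $y$, and rejects if $f(x)>f(y)$.

The analysis adapts the persistence argument of \cite{KMS18}. The up-walk does not preserve $\mu$, so we add killing. The \emph{down-walk} moves from $y$ backwards along $e=(x,y)$ at rate $w_e/\mu(y)$. Put $m=\max(\up,\dn)\le d$. Kill the up-walk at rate $m-\up$, and the down-walk at rate $m-\dn$.

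\begin{definition}
If $f(z)=0$, let $\pi_t(z)$ be the probability that the killed up-walk from $z$ survives to time $t$ and sees only the value $0$. If $f(z)=1$, define $\pi_t(z)$ in the same way with the killed down-walk and the value $1$.
\end{definition}

\begin{claim}\label{clm:persist}
We have $\E[1-\pi_t]\le2t(\Phi+I^+_f)$. A trial with time $t$ rejects with probability at least $t\sum w_e\pi_t(x)\pi_t(y)$, where the sum is over the violated edges $e=(x,y)$.
\end{claim}

\begin{proof}
Start the killed up-walk from $\mu$. A surviving trajectory $z_0\to\cdots\to z_k$ with holding times $t_0,\ldots,t_k$ has density
\[
\mu(z_0)\prod_{a=1}^k\frac{w_{z_{a-1}z_a}}{\mu(z_{a-1})}\cdot\exp\Big(-\sum_{a=0}^km(z_a)t_a\Big).
\]
The reversed trajectory has the same density under the killed down-walk started from $\mu$. So, at any fixed time, either walk is alive at $z$ with probability at most $\mu(z)$.

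It follows that the two probabilities of being killed by time $t$ add up to at most $t\,\E[2m-\up-\dn]\le t\Phi$. Each walk crosses an edge counted by $J_f$ before time $t$ with probability at most $tJ_f$. These are the only ways for the events defining $\pi_t$ to fail. With \eqref{eq:J}, this proves the first statement.

By reversal, the killed up-walk is at a vertex $x\in f^{-1}(1)$ at time $s$, having seen only the value $1$, with probability $\mu(x)\pi_s(x)$. So it survives to time $t$ and changes value exactly once, along a given violated edge $e=(x,y)$, with probability $w_e\int_0^t\pi_s(x)\pi_{t-s}(y)\,ds$. These events are disjoint, and on each of them the walk without killing rejects. The second statement follows since $\pi_s$ is nonincreasing in $s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:path}]
Let $\tau(z)$ be the largest $t\in\{1,1/2,\ldots,2^{-\ell}\}$ with $\pi_t(z)\ge1/2$. It exists because $\pi_t\ge e^{-dt}$. If $\tau(z)=t<1$, then $\pi_{2t}(z)<1/2$. By Claim~\ref{clm:persist} and Markov's inequality, $\mu\{\tau=t\}\le8t(\Phi+I^+_f)$ for $t<1$. Therefore
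\[
\E[1/\tau]\le1+8\ell(\Phi+I^+_f).
\]
Let $\chi$ assign each violated edge to an endpoint with the smaller value of $\tau$, and put
\[
R=\sum_{e\text{ violated}}w_e\,\tau(\chi(e))=\E\big[\tau\cdot\Inf\big].
\]
Count each violated edge $e$ only at time $t=\tau(\chi(e))$ in Claim~\ref{clm:persist}. This shows that a trial rejects with probability at least $R/(4(\ell+1))$.

If $I^+_f\ge\sqrt d$, then $R\ge2^{-\ell}I^+_f\ge1/(4\sqrt d)$. Otherwise Theorem~\ref{thm:tal} and Cauchy-Schwarz give
\[
(\eps_f/192)^2\le\E[1/\tau]\cdot R\le\big(1+8\ell(\Phi+\sqrt d)\big)R.
\]
In both cases a trial rejects with probability $\Omega\big(\eps_f^2/((\Phi+\sqrt d)\log^2d)\big)$.
\end{proof}

The \emph{hard-core model} on a graph with vertex set $[d]$ and fugacity $\lambda>0$ gives each independent set $x$ probability proportional to $\lambda^{|x|}$.

\begin{theorem}\label{thm:hardcore}
For every graph on $d$ vertices and every fugacity, the hard-core model has $\Phi\le\sqrt{d/2}$. Hence monotonicity under it is testable with $O(\sqrt d\,\eps^{-2}\log^2d)$ samples and queries.
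\end{theorem}

\begin{proof}
Put $p=\lambda/(1+\lambda)$. Call $k\notin x$ \emph{free} if $x\cup\{k\}$ is independent. Then $V(x)=p\cdot\#\{\text{free vertices}\}-(1-p)|x|$. Consider the edge $e=(x,y)$ that adds $k$, and let $D_k(x)$ be the number of free neighbors of $k$ at $x$. We have $w_e=p\mu(x)$ and $V(x)-V(y)=1+pD_k(x)$. By \eqref{eq:parts},
\[
\E V^2=\sum_ew_e+p^2\sum_k\ \sum_{x:\,k\text{ free}}\mu(x)D_k(x).
\]
The first sum is at most $d/4$, since $w_e\le(\mu(x)+\mu(y))/4$. For the second, fix $k$. A pair consisting of $x$ and a free neighbor $k'$ of $k$ can be recovered from $x\cup\{k'\}$, because $k'$ is the only neighbor of $k$ in that set. That set has probability $\lambda\mu(x)$, so the inner sum is at most $1/\lambda$. As $p^2/\lambda=p(1-p)\le1/4$, we get $\Phi^2\le\E V^2\le d/2$.
\end{proof}

The same identity handles any log-submodular Markov random field on a graph of maximum degree $\Delta$, such as an antiferromagnetic Ising model at any temperature. There $V(x)=\sum_k(\Pr[X_k=1\mid X_{-k}=x_{-k}]-x_k)$ changes by at most $\Delta+1$ along an edge, so $\Phi\le\frac12\sqrt{(\Delta+1)d}$.

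The dependence on $\Phi$ is necessary throughout the range from $\sqrt d$ to $d$. We show this with the counting argument of \cite{BCSM12}.

\begin{claim}\label{clm:lower}
Let $2\le k\le\sqrt d$, and let $\mu$ be uniform on $k$ consecutive central layers of $\{0,1\}^d$. Then $\mu$ is log-submodular and $\Phi=O(d/k)$. For a sufficiently small constant $\eps$, every one-sided non-adaptive tester makes $\Omega(d/k)$ queries.
\end{claim}

\begin{proof}
The uniform measure on a convex set is log-submodular. On the inner layers of the band, $|V|\le k\le d/k$. The two outer layers have mass $O(1/k)$, and there $|V|\le d$. This bounds $\Phi$.

For $a\in[d]$, let $f_a(x)$ be $1-x_a$ in the band, $0$ below it and $1$ above it. Its violated edges form a matching that covers a constant fraction of the band, so $\eps_{f_a}=\Omega(1)$. A one-sided tester can reject $f_a$ only if it queries two comparable points of the band that differ in coordinate $a$. Given $q$ queries, take a spanning forest of the comparability graph on the queries in the band. Every such coordinate $a$ changes along some forest edge, and each forest edge changes fewer than $k$ coordinates. So a query set can reject at most $qk$ of the $d$ functions. Averaging over $a$ gives $q\ge2d/(3k)$.
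\end{proof}

Thus, for one-sided non-adaptive testers and constant $\eps$, Theorem~\ref{thm:path} is optimal in $d$ and $\Phi$ up to the factor $\log^2d$. The case $k=2$ shows that Theorem~\ref{thm:edge} is optimal in $d$.

\subsection{Relation to the routing conjectures}\label{sec:conj}

Chakrabarty and Seshadhri \cite{CS24} made two conjectures about the uniform hypercube. The first replaces $1/2$ by $1/(j-i)$ in Theorem~\ref{thm:lr}. Theorem~\ref{thm:wlr} does not improve on $1/2$.

The second concerns the average length $r$ of a shortest maximum matching of violated pairs. After division by $r$, it asks for a flow of value $\Omega(\eps_f2^d)$ with edge capacity $1/r$ and vertex capacity $r$. Such a flow has $\sum_{e\ni z}F_e^2\le2$ at every vertex, and this is all that is needed to deduce the Talagrand inequality. Theorem~\ref{thm:main} proves this quadratic bound directly, up to a constant. It does not produce a single scale $r$: each vertex may carry a few heavy edges or many light ones.

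\end{document}
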